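\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\OSh}{\mathrm{OShPf}}
\newcommand{\sOSh}{\overline{\mathrm{OShPf}}}
\newcommand{\SymP}{\mathrm{SymP}}
\newcommand{\sh}{\mathtt{sh}}
\newcommand{\sort}{\mathtt{sort}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}

\title{Odd Shifted Parking Functions in Rectangles}
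\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hamaker and Kim used odd shifted parking functions to realize the $V$--basis expansion of Stanley's symmetric function $SH_n$, both combinatorially and as a module. We determine all rectangles for which such a theorem holds. The shiftified Frobenius character of $(m,n)$--parking functions is $V$--positive if and only if $n\le m+2$ or $n/m$ is a quotient of two odd integers, and in each of these cases we construct odd shifted parking functions that realize the expansion. No coprimality is assumed. We also extend the Hamaker--Kim theorem to a large class of vector parking functions, where it holds even with noncommuting generators. Finally, we solve their problem of giving a direct combinatorial proof of the formula for the odd Kreweras numbers.
\end{abstract}

\section{Introduction}
\label{s:intro}

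Let $\bu=(u_1\le\dots\le u_n)$ be a vector of positive integers. A \emph{$\bu$--parking function} is an $n$--tuple of positive integers whose increasing rearrangement is entrywise at most $\bu$; see~\cite{Yan} for a survey. These tuples form an $\fkS_n$--set $\Pf(\bu)$, whose Frobenius character we denote by $PF_\bu$. For positive integers $m$ and $n$, the choice
\begin{equation}
\label{eq:rect}
u_i=\lfloor (i-1)m/n\rfloor+1
\end{equation}
gives the \emph{$(m,n)$--parking functions}, which correspond to labeled Dyck paths in a rectangle of width $m$ and height $n$~\cite{ALW,AB}. Both $m=n$ and $m=n+1$ give the classical parking functions.

\emph{Shiftification} is the ring endomorphism $\sh$ of symmetric functions that doubles the odd power sums and kills the even ones. It sends $h_j$ to $2P_j$, where $P_j$ is a one-row Schur $P$--function. Its image $\SymP$ is the polynomial ring $\QQ[P_1,P_3,P_5,\dots]$. Thus the products $V_\lambda=P_{\lambda_1}P_{\lambda_2}\cdots$ form a basis of $\SymP$ as $\lambda$ ranges over the \emph{odd} partitions, those with no even part. We call an element \emph{$V$--positive} if its coefficients in this basis are nonnegative. Put $SH_\bu=\sh(PF_\bu)$, and write $SH_{m,n}$ when $\bu$ is given by~\eqref{eq:rect}.

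Although $PF_\bu$ is always $h$--positive, $SH_\bu$ need not be $V$--positive, since for example $P_4=2P_3P_1-P_1^4$. Stanley~\cite{Stanley} proved that $SH_n=SH_{n,n}$ is $V$--positive and asked for objects explaining this. Hamaker and Kim~\cite[Thm.~1.2]{HK} found them. Their \emph{odd shifted parking functions} are parking functions of odd shape decorated with signs and a noncrossing matching. These span a module with character $SH_n$, to which each sorted object contributes one $V_\lambda$.

Our main theorem extends their result to every rectangle for which it can be true. The sets $\OSh(m,n)$ and their sorted versions $\sOSh(m,n)$ are defined in Section~\ref{s:main}. For $m\in\{n,n+1\}$ they are the sets of Hamaker and Kim.

\begin{theorem}
\label{t:main}
Let $m,n\ge1$ and $k=\gcd(m,n)$. Then $SH_{m,n}$ is $V$--positive if and only if
\begin{equation}
\label{eq:condition}
n\le m+2\qquad\text{or}\qquad m/k\text{ and }n/k\text{ are both odd}.
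\end{equation}
When \eqref{eq:condition} holds, the $\fkS_n$--module $\CC[\OSh(m,n)]$ has Frobenius character $SH_{m,n}$, and
\begin{equation}
\label{eq:main}
SH_{m,n}=\sum_{(p,\osig,\tau)\in\sOSh(m,n)}V_{\lambda(p)},
\end{equation}
where every shape $\lambda(p)$ is odd. When \eqref{eq:condition} fails, the coefficients of $V_{1^n}$ and $V_{3\,1^{n-3}}$ in $SH_{m,n}$ are nonzero and have opposite signs.
\end{theorem}

By~\cite[Prop.~1.1]{HK}, $SH_{m,n}$ is the character of the $(m,n)$--parking module tensored with $\bigwedge\CC^n$. So Theorem~\ref{t:main} says exactly when this tensor product splits into modules with characters $V_\lambda$, $\lambda$ odd.

The range $n\le m+1$ is a special case of a theorem about vectors. Call $\bu$ \emph{gentle} if $u_j-u_i\ge j-i-1$ whenever $i<j$. For instance, every strictly increasing vector is gentle.

\begin{theorem}
\label{t:vector}
If $\bu$ is gentle, then $\CC[\OSh(\bu)]$ has Frobenius character
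\[
SH_\bu=\sum_{(p,\osig,\tau)\in\sOSh(\bu)}V_{\lambda(p)}.
\]
With the factors on both sides ordered as in Section~\ref{ss:gentle}, this identity already holds in the free associative algebra $\QQ\langle P_1,P_3,\dots\rangle$.
\end{theorem}

The last assertion strengthens the Hamaker--Kim theorem even for classical parking functions. We do not classify all vectors with $SH_\bu$ $V$--positive, but the gentle vectors form the largest such class that is closed under two natural operations (Proposition~\ref{p:maximal}). We also count $\sOSh(m,n)$ by shape bijectively when $m>n$ are coprime (Theorem~\ref{t:count}). The case $m=n+1$ solves \cite[Problem~4.1]{HK}.

For coprime $m$ and $n$, the signs of the coefficients can be read from a product formula of Stanley, recalled in~\eqref{eq:L}. In general $SH_{m,n}$ is a coefficient of the exponential of a series of such products, and terms of both signs compete. Our positive results come from writing generating series for $SH_{m,n}$ as square roots of lattice path series. For the negative result, we express two coefficients through the sine and cosine of a positive series and bound the cancellation.

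\subsection*{Organization}
Section~\ref{s:background} fixes notation and collects the known facts we need. Section~\ref{s:main} constructs the odd shifted parking functions and proves Theorems~\ref{t:vector} and~\ref{t:main}. Section~\ref{s:final} contains the bijective count, the limits of some further extensions, and open problems.

\section{Background}
\label{s:background}

Write $[n]=\{1,\dots,n\}$. A partition $\lambda$ has $\ell(\lambda)$ parts, and $\aut(\lambda)$ is the product of the factorials of the multiplicities of its parts.

\subsection{Parking functions}

A \emph{word} of \emph{size} $n$ is an $n$--tuple $p$ of positive integers. Its increasing rearrangement is $\sort(p)$, and $p$ is \emph{sorted} if $p=\sort(p)$. We refer to positive integers as \emph{sites}. The \emph{content} of $p$ is $(\alpha_1,\alpha_2,\dots)$, where $\alpha_j$ counts the entries equal to $j$. Site $j$ is \emph{occupied} if $\alpha_j>0$ and \emph{empty} otherwise. The nonzero $\alpha_j$ form a partition $\lambda(p)$, the \emph{shape} of $p$.

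Set $s_j(p)=\alpha_1+\dots+\alpha_j$. A word $p$ of size $n$ is a $\bu$--parking function exactly when $s_j(p)\ge s_j(\bu)$ for all $j$. For the vector~\eqref{eq:rect} we have $s_j(\bu)=\lceil jn/m\rceil$ for $0\le j\le m$.

\subsection{Symmetric functions}

Let $Q_0=1$ and $Q_j=2P_j$ for $j\geq 1$. The orbit of a word $p$ has character $h_{\lambda(p)}$, so
\begin{equation}
\label{eq:naive}
SH_\bu=\sum_{p\in\Pf(\bu)\text{ sorted}}Q_{\alpha_1}Q_{\alpha_2}\cdots.
\end{equation}
The series $K(t)=\sum_{j\ge0}Q_jt^j$ and $A(t)=\sum_{j\text{ odd}}P_jt^j$ satisfy
\begin{equation}
\label{eq:K}
K(t)K(-t)=1,\qquad K(t)-K(-t)=4A(t),\qquad K=2A+\sqrt{1+4A^2};
\end{equation}
see~\cite[Lem.~3.1]{Stanley}. Put
\[
w(m,\ell)=(m+\ell-2)(m+\ell-4)\cdots(m-\ell+2),
\]
a product of $\ell-1$ factors. By~\cite[Lem.~3.3]{Stanley}, $K^m=1+m\sum_{\ell\ge1}2^\ell w(m,\ell)A^\ell/\ell!$. Hence
\begin{equation}
\label{eq:L}
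L_{m,n}:=\frac1m[t^n]K(t)^m=\sum_{\lambda\vdash n\text{ odd}}\frac{2^{\ell(\lambda)}\,w(m,\ell(\lambda))}{\aut(\lambda)}\,V_\lambda .
\end{equation}

To relate $L_{m,n}$ to $SH_{m,n}$, fix coprime positive integers $a$ and $b$. Give the point $(i,j)$ and the monomial $x^it^j$ the \emph{height} $aj-bi$. The monomials of height zero are the powers of $z=x^at^b$. Let $\Delta$ be the operator that deletes all other monomials from a power series.

Let $W=\sum_{i\ge1,j\ge0}W_{ij}x^it^j$ have coefficients in $\SymP$, and give the lattice step $(i,j)$ the weight $W_{ij}x^it^j$. An \emph{excursion} is a path from the origin that ends at height zero and has no vertex of negative height. Let $E_W(z)$ be the total weight of all excursions. The next lemma is a standard form of Bizley's formula~\cite{Bizley}; we recall the proof by factorization, as in Gessel~\cite{Gessel}.

\begin{lemma}
\label{l:bizley}
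We have $\log E_W=-\Delta\log(1-W)$.
\end{lemma}

\begin{proof}
Cut an arbitrary path at its first and last vertices of minimum height. This gives a factorization $(1-W)^{-1}=F_-E_WF_+$, where all monomials of $F_--1$ have negative height and all monomials of $F_+-1$ have positive height. Take logarithms and apply $\Delta$.
\end{proof}

For $W=xK(t)$, the excursions ending at $(ka,kb)$ are the contents of $(ka,kb)$--parking functions. We obtain the shiftification of a formula of Aval and Bergeron~\cite{AB}:
\begin{equation}
\label{eq:bizley}
S(z):=1+\sum_{k\ge1}SH_{ka,kb}\,z^k=E_{xK}(z)=\exp\Big(\sum_{j\ge1}L_{ja,jb}\,z^j\Big).
\end{equation}

\subsection{Frobenius characters}

We use the action from~\cite[\S2.3]{HK}. Let $v_1,\dots,v_n$ be the standard basis of $\CC^n$. For a word $p$ of size $n$ and $\sigma\in\{\pm1\}^n$, identify $(p,\sigma)$ with $p\otimes(v_{i_1}\wedge\dots\wedge v_{i_r})$, where $i_1<\dots<i_r$ are the positions of the negative signs. The group $\fkS_n$ acts diagonally on these tensors. For each occupied site $j$, put $\osig_j=\prod_{p_i=j}\sigma_i$.

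A \emph{sorted triple} $(p,\osig,\tau)$ consists of a sorted word, a sign on each of its occupied sites, and an additional datum $\tau$. Given a finite set $\overline{\mathcal X}$ of sorted triples of size $n$, let $\mathcal X$ be the set of all $(p,\sigma,\tau)$ with $(\sort(p),\osig,\tau)\in\overline{\mathcal X}$. Letting $\fkS_n$ fix $\tau$ makes $\CC[\mathcal X]$ a module.

\begin{lemma}[{cf.~\cite[Lem.~2.6]{HK}}]
\label{l:module}
The Frobenius character of $\CC[\mathcal X]$ is $\sum_{(p,\osig,\tau)\in\overline{\mathcal X}}V_{\lambda(p)}$.
\end{lemma}

\begin{proof}
The triples lying over one sorted triple span a submodule. It is induced from the Young subgroup $\prod_j\fkS_{\alpha_j}$ acting on a tensor product with one factor for each occupied site $j$. This factor is the even or the odd half of $\bigwedge\CC^{\alpha_j}$, according to $\osig_j$. Either half has character $P_{\alpha_j}$ by~\cite[Obs.~2.4]{HK}.
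\end{proof}

It therefore suffices to define the sorted sets $\sOSh$ and to prove the symmetric function identities. The sets $\OSh$ are always obtained from them in the way just described.

\section{Main results}
\label{s:main}

We treat in turn gentle vectors, rectangles with $n=m+2$, and rectangles whose slope is a quotient of odd integers. We then show that no other rectangle is $V$--positive.

\subsection{Odd shifted words and gentle vectors}
\label{ss:gentle}

The following is \cite[Def.~3.10]{HK} with the parking condition removed.

\begin{definition}
An \emph{odd shifted word} is a sorted triple $(p,\osig,\tau)$ in which $\lambda(p)$ is odd and $\tau$ is a noncrossing partial matching of the occupied sites, such that
\begin{enumerate}
\item the two ends of an arc have opposite signs;
\item every site between the ends of an arc is occupied;
\item the left ends of two nested arcs have the same sign.
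\end{enumerate}
The set $\sOSh(n)$ of Hamaker and Kim consists of those for which $p$ is a classical parking function of size $n$.
\end{definition}

A \emph{run} is a maximal interval of occupied sites. Every arc lies within a run, so $\osig$ and $\tau$ can be chosen independently on each run. A sequence of signs is \emph{balanced} if its sum is zero.

\begin{lemma}
\label{l:run}
The choices of $(\osig,\tau)$ on a run of length $r$ are in bijection with the $\binom{2r}{r}$ balanced sequences of length $2r$.
\end{lemma}

\begin{proof}
Record a site of sign $\epsilon$ as $(\epsilon,\epsilon)$ if it is matched and as $(\epsilon,-\epsilon)$ if it is not. This records $\osig$ and the set of matched sites. The sequence is balanced exactly when the signs of the matched sites are the steps of a walk from $0$ to $0$. Given such a walk, conditions (1) and (3) force the left ends to be the steps away from $0$. The only noncrossing matching with these left ends joins each of them to the first later step that returns to its starting level, and this matching satisfies (1) and (3).
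\end{proof}

For $j\ge0$, let $o_j=1$ if some arc $(i,i')$ has $i\le j<i'$, and let $o_j=0$ otherwise. In our parking condition, the presence of an open arc counts as one additional entry.

\begin{definition}
\label{d:gentle}
For $\bu$ gentle of length $n$, let $\sOSh(\bu)$ be the set of odd shifted words of size $n$ with
\[
s_j(p)+o_j\ge s_j(\bu)\qquad\text{for all }j.
\]
For $n\le m+1$, let $\sOSh(m,n)=\sOSh(\bu)$ with $\bu$ as in~\eqref{eq:rect}.
\end{definition}

The vector~\eqref{eq:rect} is strictly increasing for $n\le m$ and equals $(1,1,2,\dots,m)$ for $n=m+1$, so it is gentle in both cases.

If $o_j=1$, then sites $j$ and $j+1$ are occupied. In particular, all entries of an element of $\sOSh(\bu)$ are at most $u_n+1$. It also follows that if $o_j=1$ and $i<j$ is the last index with $o_i=0$, then
\begin{equation}
\label{eq:open}
s_j(p)\ge s_i(p)+j-i .
\end{equation}
For strictly increasing $\bu$ we have $s_j(\bu)\le s_i(\bu)+j-i$. So in that case \eqref{eq:open} shows that the condition in Definition~\ref{d:gentle} says simply that $p\in\Pf(\bu)$. In particular $\sOSh((1,\dots,n))=\sOSh(n)$.

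For the rest of this subsection we work in the free algebra $\QQ\langle P_1,P_3,\dots\rangle$, graded by $\deg P_j=j$ and completed with respect to degree. Define $Q_j$ in this algebra by $\sum_jQ_jt^j=K=2A+\sqrt{1+4A^2}$, with $t$ central. This is the peak algebra with its usual generators (see~\cite{BHT}), and making the variables commute recovers $\SymP$. The \emph{weight} of a sorted word is $Q_{\alpha_1}Q_{\alpha_2}\cdots$, so that \eqref{eq:naive} defines a lift of $SH_\bu$. The \emph{weight} of an odd shifted word is the product of the $P_{\alpha_j}$ over its occupied sites from left to right, which is a lift of $V_{\lambda(p)}$.

Let $g$ be the total weight of the sorted classical parking functions of all sizes $n\ge0$. It is an image of the noncommutative Lagrange series of Novelli and Thibon~\cite{NT}. Let $g^o$ be the total weight of $\bigcup_{n\ge0}\sOSh(n)$, and put
\[
Z=\sum_{j\text{ odd}}P_j\,g^{j-1}.
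\]

\begin{proposition}
\label{p:classical}
We have $g^o=g=(1-4Z)^{-1/2}$.
\end{proposition}

\begin{proof}
A word of size $n$ is a classical parking function exactly when the walk $j\mapsto s_j(p)-j$ first reaches $-1$ at time $n+1$. The steps of this walk are at least $-1$. So a portion of it that starts at level $N-1$ and ends on first reaching $-1$ splits uniquely into $N$ translated walks of parking functions. Each of these ends at an empty site.

Splitting after the first site gives $g=\sum_{j\ge0}Q_jg^j$. For odd shifted words we split after the first empty site instead. No arc passes over an empty site, so Lemma~\ref{l:run} shows that $f=g^o$ satisfies
\begin{equation}
\label{eq:fixed}
f=\sum_{r\ge0}\binom{2r}{r}\sum_{\alpha_1,\dots,\alpha_r\text{ odd}}P_{\alpha_1}\cdots P_{\alpha_r}\,f^{\,\alpha_1+\dots+\alpha_r-r}.
\end{equation}
This equation determines $f$ degree by degree. We show that $g$ satisfies it too.

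For $F=\sum_jF_jt^j$ with $F_j$ homogeneous of degree $j$, write $F\langle g\rangle=\sum_jF_jg^j$. Then $(FG)\langle g\rangle=\sum_jF_j\,G\langle g\rangle\,g^j$. Therefore
\begin{equation}
\label{eq:eval}
(FG)\langle g\rangle=F\langle g\rangle\,G\langle g\rangle\qquad\text{whenever $G\langle g\rangle$ commutes with $g$}.
\end{equation}
We have $K\langle g\rangle=g$ and $A\langle g\rangle=Zg$. Applying \eqref{eq:eval} to $K^2=1+4AK$ gives $g^2=1+4Zg^2$, that is, $g^{-2}=1-4Z$. Hence $Z$ commutes with $g$, and $g=(1-4Z)^{-1/2}$ since $g$ has constant term $1$. Now \eqref{eq:eval} also gives $A^r\langle g\rangle=Z^rg^r$. Thus
\[
g=\sum_{r\ge0}\binom{2r}{r}Z^r=\sum_{r\ge0}\binom{2r}{r}A^r\langle g\rangle\,g^{-r},
\]
which is \eqref{eq:fixed} for $f=g$.
\end{proof}

To pass to other vectors we use the familiar decomposition into prime parking functions, together with an odd analogue. We handle sorted words and odd shifted words at the same time, taking $o_j=0$ for the former. Put
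\[
\eta_j=s_j(p)+o_j-j .
\]
An object of either kind and of size $r\ge1$ is \emph{prime} if its occupied sites lie in $[r]$ and $\eta_j>0$ for $0<j<r$. We regard a prime of size $r$ as taking up $r$ sites. Let $\Pi_r$ and $\Pi^o_r$ be the total weights of the prime sorted words and of the prime odd shifted words of size $r$.

\begin{lemma}
\label{l:primes}
Every object of either kind is uniquely a concatenation of primes of that kind and single empty sites. The pieces meet at the indices $j$ with $\eta_j=\min_{0\le i\le j}\eta_i$.
\end{lemma}

\begin{proof}
Call these indices \emph{cuts}. If $o_j=1$, then \eqref{eq:open} gives $\eta_j\ge\eta_i+1$ for some $i<j$. So no arc is open at a cut. Since $o_{j-1}\le\alpha_j$, the increments $\eta_j-\eta_{j-1}=\alpha_j-1+o_j-o_{j-1}$ are at least $-1$, and they are eventually equal to $-1$.

Let $i$ be a cut. If site $i+1$ is empty, then $i+1$ is the next cut. Otherwise the next cut is the first $j>i$ with $\eta_j=\eta_i$, and the sites $i+1,\dots,j$ carry a prime. Conversely, a concatenation of finitely many primes and infinitely many empty sites is an object whose cuts are precisely the junctions.
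\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vector}]
Let $\bu$ be gentle. An interval of $d$ sites contains at most $d+1$ entries of $\bu$. So $\beta_j=s_j(\bu)-j$ satisfies $\beta_j\le\beta_i+1$ for all $0\le i<j$.

For objects of size $n$ of either kind, the parking condition reads $\eta_j\ge\beta_j$ for all $j$. It suffices to impose it at the cuts. Indeed, if $j$ lies strictly inside a prime that begins at the cut $i$, then
\[
\eta_j\ge\eta_i+1\ge\beta_i+1\ge\beta_j .
\]
The cuts, and the values of $\eta$ there, depend only on the sequence of sizes of the pieces, where an empty site has size $0$. Hence $SH_\bu$ is a sum of ordered products of the $\Pi_r$, and the total weight of $\sOSh(\bu)$ is the same sum with each $\Pi_r$ replaced by $\Pi_r^o$.

For the classical vectors, the condition at the cuts says that all primes precede all single empty sites. Therefore
\begin{equation}
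\label{eq:primes}
g=\Big(1-\sum_{r\ge1}\Pi_r\Big)^{-1},\qquad g^o=\Big(1-\sum_{r\ge1}\Pi^o_r\Big)^{-1}.
\end{equation}
Proposition~\ref{p:classical} now gives $\Pi_r=\Pi_r^o$ for all $r$. This proves the identity in the free algebra, and hence in $\SymP$. The statement about modules follows from Lemma~\ref{l:module}.
\end{proof}

\begin{example}
Let $(m,n)=(3,4)$, so $\bu=(1,1,2,3)$. The contents $(3,1)$ and $(3,0,1)$ allow any signs and matching, giving $6$ and $4$ objects. The content $(1,3)$ needs the arc $(1,2)$ and gives $2$ objects. The content $(1,1,1,1)$ needs the arc $(1,4)$ and gives $10$. In the free algebra $Q_2=2P_1^2$ and $Q_4=2P_1P_3+2P_3P_1-2P_1^4$, and indeed
\[
Q_4+2Q_3Q_1+Q_2^2+Q_2Q_1^2=10P_3P_1+2P_1P_3+10P_1^4 .
\]
\end{example}

\subsection{Rectangles with $n=m+2$}

From now on the $P_j$ commute. Write $Z_n$ for the degree $n$ part of $Z$. For $1\le r\le n-2$, let $\bu^{n,r}$ be the vector of length $n$ with
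\[
s_j(\bu^{n,r})=j+1\quad(1\le j<r),\qquad s_j(\bu^{n,r})=j+2\quad(r\le j\le n-2).
\]
It is obtained from $(1,2,\dots,n-2)$ by inserting an extra $1$ and an extra $r$. The rectangle $(n-2,n)$ is the case $r=\lfloor n/2\rfloor$.

\begin{proposition}
\label{p:two}
For $1\le r\le n-2$,
\[
SH_{\bu^{n,r}}=2Z_n+\frac12\sum_{i=1}^{r}\Pi_i\Pi_{n-i}-\frac12\sum_{i=r+1}^{n-1}\Pi_i\Pi_{n-i}.
\]
\end{proposition}

\begin{proof}
Every sorted $\bu^{n,r}$--parking function is prime. Let $p$ be any other prime sorted word of size $n$. There is a largest $j\in\{r,\dots,n-2\}$ with $s_j(p)=j+1$. Then $(\alpha_1,\dots,\alpha_j,0)$ and $(\alpha_{j+1},\dots,\alpha_{n-1})$ are the contents of primes of sizes $j+1$ and $n-j-1$, and each pair of primes of these sizes arises exactly once. Thus
\[
SH_{\bu^{n,r}}=\Pi_n-\sum_{i=r+1}^{n-1}\Pi_i\Pi_{n-i}.
\]
By Proposition~\ref{p:classical} and~\eqref{eq:primes}, $(1-\sum_i\Pi_i)^2=1-4Z$. Hence $\Pi_n=2Z_n+\frac12\sum_{i=1}^{n-1}\Pi_i\Pi_{n-i}$, and the result follows.
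\end{proof}

\begin{definition}
For $n\ge3$, let $\sOSh(n-2,n)$ be the disjoint union of the following two subsets of $\sOSh(n)$, so that an element of both is counted twice:
\begin{itemize}
\item the elements in which site $2$ is empty;
\item if $n$ is even, the concatenations of two primes of size $n/2$ that have $\osig_1=1$.
\end{itemize}
\end{definition}

\begin{corollary}
\label{c:two}
Equation~\eqref{eq:main} holds when $n=m+2$.
\end{corollary}

\begin{proof}
For $r=\lfloor n/2\rfloor$, the terms $i$ and $n-i$ in Proposition~\ref{p:two} cancel unless $i=n/2$. So $SH_{n-2,n}$ equals $2Z_n$ for odd $n$ and $2Z_n+\frac12\Pi_{n/2}^2$ for even $n$. The first subset consists of the elements whose first run has length one. By the term $r=1$ of \eqref{eq:fixed}, it has weight $2Z_n$. Reversing all signs preserves primes and their weights, so the second subset has weight $\frac12\Pi_{n/2}^2$.
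\end{proof}

\subsection{Odd slopes}

Now let $(m,n)=(ka,kb)$ with $a$ and $b$ odd and coprime. In this case we replace the matching by a second sign function, subject to one global condition.

\begin{definition}
An $(m,n)$--parking function $p$ is \emph{totally odd} if its shape is odd and any two consecutive occupied sites differ by an odd number. A site $j\in[m]$ is a \emph{contact} of $p$ if $s_{j-1}(p)=(j-1)n/m$; such a site is always occupied. Let $\overline{\mathcal T}(m,n)$ be the set of sorted triples $(p,\osig,\tau)$ in which $p$ is totally odd, $\tau$ assigns a second sign to each occupied site, and
\[
\sum_{j\text{ a contact of }p}(\osig_j+\tau_j)=0 .
\]
For $n\ge m+3$, set $\sOSh(m,n)=\overline{\mathcal T}(m,n)$.
\end{definition}

\begin{proposition}
\label{p:odd}
Let $a,b$ be odd and coprime and let $(m,n)=(ka,kb)$. Writing $r(p)$ for the number of contacts of $p$, we have
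\[
SH_{m,n}=\sum_{\substack{p\text{ sorted,}\\ \text{totally odd}}}\binom{2r(p)}{r(p)}4^{\ell(\lambda(p))-r(p)}\,V_{\lambda(p)}
=\sum_{(p,\osig,\tau)\in\overline{\mathcal T}(m,n)}V_{\lambda(p)} .
\]
\end{proposition}

\begin{proof}
Let $W=x^2+4xA(t)$. By~\eqref{eq:K},
\[
1-W=\big(1-xK(t)\big)\big(1+xK(-t)\big).
\]
The substitution $(x,t)\mapsto(-x,-t)$ exchanges the two factors. It fixes $z=x^at^b$, because $a+b$ is even. So the logarithms of the two factors have the same image under $\Delta$, and Lemma~\ref{l:bizley} gives $E_W=S^2$.

The steps of $W$ are $(2,0)$, with coefficient $1$, and $(1,j)$ for odd $j$, with coefficient $4P_j$. Read $(1,j)$ as a site holding $j$ entries, and read $(2,0)$ as two empty sites. The midpoint of a step $(2,0)$ is higher than its endpoint, so in an excursion it has positive height. Thus the excursions ending at $(m,n)$ are the contents $(\alpha_1,\dots,\alpha_m)$ of $(m,n)$--parking functions of odd shape in which every maximal string of zeros has even length. We always have $\alpha_1>0$, and the total number of zeros is $m-\ell(\lambda(p))\equiv m-n\equiv0\pmod 2$. So only the strings between occupied sites need to be checked, and these are exactly the contents of totally odd parking functions.

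The excursion of $p$ has weight $4^{\ell(\lambda(p))}V_{\lambda(p)}z^k$ and returns to height zero $r(p)$ times. Let $I$ be the total weight of the excursions that return exactly once. Then $E_W=(1-I)^{-1}$, so
\[
S=(1-I)^{-1/2}=\sum_{r\ge0}\binom{2r}{r}4^{-r}I^r .
\]
The coefficient of $z^k$ gives the first equality. The second follows by counting the pairs $(\osig,\tau)$.
\end{proof}

\begin{example}
For $(m,n)=(2,6)$, the totally odd contents are $(5,1)$, with one contact, and $(3,3)$, with two. Hence $SH_{2,6}=8V_{51}+6V_{33}$.

Proposition~\ref{p:odd} also gives a second model in the classical case $a=b=1$. For $n=4$ the contents $(1,1,1,1)$, $(3,1,0,0)$, $(3,0,0,1)$ and $(1,3,0,0)$ give $SH_4=70V_{1111}+(8+6+6)V_{31}$, in agreement with~\cite{Stanley}.
\end{example}

\subsection{The remaining rectangles}

Fix coprime $a<b$ of opposite parity and put $\delta=b-a$. For an index $j\ge1$ we abbreviate
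\[
M=ja,\qquad N=jb,\qquad D=N-M=j\delta .
\]
Let $x_j$ and $y_j$ be the coefficients of $P_1^N$ and $P_3P_1^{N-3}$ in $L_{M,N}$, with $y_j=0$ if $N=2$. Set $X=\sum_jx_jz^j$ and $Y=\sum_jy_jz^j$. Reducing \eqref{eq:bizley} modulo $P_3^2,P_5,P_7,\dots$ gives, for $(m,n)=(ka,kb)$,
\begin{equation}
\label{eq:two-coefficients}
[V_{1^n}]\,SH_{m,n}=[z^k]\,e^X,\qquad [V_{3\,1^{n-3}}]\,SH_{m,n}=[z^k]\,Ye^X .
\end{equation}

By~\eqref{eq:L}, $x_j=2^Nw(M,N)/N!$, and $y_j=2^{N-2}w(M,N-2)/(N-3)!$ if $N\ge3$. The factors of $w(M,N)$ descend in steps of two from $N+M-2$ to $2-D$. Deleting the first and last of them leaves $w(M,N-2)$. So for even $j$ we have $x_j=y_j=0$, except that $y_2>0$ when $\delta=1$. For odd $j$ we have
\begin{equation}
\label{eq:xy}
x_j=(-1)^{(D-1)/2}\gamma_j,\qquad y_j=-\frac{N(N-1)(N-2)}{4(N+M-2)(D-2)}\,x_j=-Cj\rho_jx_j,
\end{equation}
where, with $(-1)!!=1$,
\[
\gamma_j=\frac{2^N(N+M-2)!!\,(D-2)!!}{N!},\qquad
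C=\frac{b^3}{4(b^2-a^2)},\qquad
\rho_j=\frac{(1-\frac1N)(1-\frac2N)}{(1-\frac2{N+M})(1-\frac2D)} .
\]
Since $D<N<N+M<2N$,
\begin{equation}
\label{eq:rho}
1\le\rho_j\le\frac{D}{D-2}\quad\text{if }D\ge3,\qquad\qquad -1\le\rho_j\le0\quad\text{if }D=1 .
\end{equation}

The cancellation in \eqref{eq:two-coefficients} is controlled by one estimate for the series $G=\sum_{j\text{ odd}}\gamma_jz^j$. We write $\preceq$ for coefficientwise inequality.

\begin{lemma}
\label{l:cube}
We have $G^3\preceq\kappa G$, where $\kappa=\dfrac{16.6}{b(b^2-a^2)}$.
\end{lemma}

\begin{proof}
For odd $j$,
\[
\gamma_j=\frac{4^N}{2\pi N}\cdot\frac{\Gamma(\frac{N+M}2)\,\Gamma(\frac{N-M}2)}{\Gamma(N)} .
\]
We use Stirling's formula in the form $\Gamma(s)=\sqrt{2\pi}\,s^{s-1/2}e^{-s+\mu(s)}$ for $s>0$, where $\mu$ is decreasing and $0<\mu(s)<1/(12s)$; see~\cite[Ch.~XII]{WW}. It gives
\[
\gamma_j=c\,R^j\,j^{-3/2}\,\theta_j,\qquad c^2=\frac{2}{\pi b(b^2-a^2)},
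\]
where $R>0$ depends only on $a$ and $b$, and $\log\theta_j=\mu(\frac{N+M}2)+\mu(\frac{N-M}2)-\mu(N)$. As $N+M\ge3j$ and $N-M\ge j$, we have $1\le\theta_j\le e^{2/(9j)}$. In particular $\theta_1<1.25$, and $\theta_j<1.08$ for $j\ge3$. Moreover $\sum_{j\text{ odd}}j^{-3/2}=(1-2^{-3/2})\zeta(3/2)<1.69$. Hence
\[
\sum_{j\text{ odd}}\theta_j\,j^{-3/2}<1.25+1.08\cdot0.69<2 .
\]

If $h+i+j=k$, then $k^{3/2}\le\sqrt3\,(h^{3/2}+i^{3/2}+j^{3/2})$ by convexity. So for odd $k$, summing over odd $h,i,j$ with $h+i+j=k$ and using symmetry,
\[
\frac{[z^k]G^3}{\gamma_k}
\le c^2\sum\frac{\theta_h\theta_i\theta_j\,k^{3/2}}{(hij)^{3/2}}
\le3\sqrt3\,c^2\sum\theta_h\,\frac{\theta_i}{i^{3/2}}\,\frac{\theta_j}{j^{3/2}}
\le3\sqrt3\,c^2\cdot1.25\cdot2^2=\frac{30\sqrt3}{\pi b(b^2-a^2)} .
\]
Since $30\sqrt3/\pi<16.6$ and both series are odd, the lemma follows.
\end{proof}

\begin{proposition}
\label{p:signs}
Let $(m,n)=(ka,kb)$ with $n-m\ge3$, and put $\epsilon=(-1)^{\lfloor(n-m-1)/2\rfloor}$. Then
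\[
\epsilon\,[V_{1^n}]\,SH_{m,n}>0\qquad\text{and}\qquad\epsilon\,[V_{3\,1^{n-3}}]\,SH_{m,n}<0 .
\]
\end{proposition}

\begin{proof}
Let $\rho=15/7$ if $(a,b)=(1,2)$, and let $\rho=3$ otherwise. We claim that
\begin{equation}
\label{eq:constants}
\kappa<3,\qquad \kappa\rho<6,\qquad \rho_j\le\rho\ \text{ for all odd }j .
\end{equation}
If $(a,b)=(1,2)$, then $\kappa<2.8$ and $\rho_3=15/7$, while the other $\rho_j$ are at most $5/3$ by~\eqref{eq:rho}. Otherwise $b\ge3$, so $b(b^2-a^2)\ge15$ and $\kappa<2$, while $\rho_j\le3$ by~\eqref{eq:rho}. This proves the claim.

For $j\ge1$, let $f_j=[z^j]\sin G$ if $j$ is odd and $f_j=[z^j](1-\cos G)$ if $j$ is even. Lemma~\ref{l:cube} gives $G^{r+2}\preceq\kappa G^r$ for all $r\ge1$. So the terms of the alternating series $G-G^3/3!+\cdots$ and $G^2/2!-G^4/4!+\cdots$ decrease coefficientwise. It follows that
\begin{equation}
\label{eq:f}
(1-\kappa/6)\gamma_j\le f_j\le\gamma_j\quad(j\text{ odd}),\qquad
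f_j\ge\tfrac12(1-\kappa/12)\,[z^j]G^2\quad(j\text{ even}).
\end{equation}
In particular, every $f_j$ is positive.

Let $\ii=\sqrt{-1}$. By~\eqref{eq:xy}, $X(z)=-\ii\,G(\ii^\delta z)$, so $e^{X(z)}=(\cos G-\ii\sin G)(\ii^\delta z)$. Thus
\begin{equation}
\label{eq:eX}
[z^j]\,e^X=(-1)^{\lfloor(j\delta-1)/2\rfloor}f_j\qquad(j\ge1).
\end{equation}
Since $k\delta=n-m$, the case $j=k$ proves the first inequality.

For the second, put $H=\sum_{j\text{ odd}}j\rho_j\gamma_jz^j$. Then $Y(z)=\ii\,C\,H(\ii^\delta z)+y_2z^2$, and so
\[
-\epsilon\,[z^k]\,Ye^X=C\,[z^k]\big(H\cos G+H\sin G\big)-\epsilon\,y_2\,[z^{k-2}]\,e^X .
\]
If $y_2\ne0$, then $\delta=1$ and $k\ge3$, and by~\eqref{eq:eX} the last term contributes $y_2f_{k-2}>0$. It remains to show that $[z^k](H\cos G+H\sin G)>0$. All sums below are over odd $j<k$.

Suppose $k$ is odd. The identity $(\sin G)'=G'\cos G$ and \eqref{eq:f} give
\[
\sum_j j\gamma_jf_{k-j}=k(\gamma_k-f_k)\le\frac\kappa6\,k\gamma_k .
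\]
Since $k\delta\ge3$, we have $\rho_k\ge1$. By~\eqref{eq:constants}, the coefficient in question is
\[
[z^k]\,H\cos G=k\rho_k\gamma_k-\sum_j j\rho_j\gamma_jf_{k-j}\ge k\gamma_k\Big(1-\frac{\kappa\rho}6\Big)>0 .
\]

Suppose $k$ is even. The coefficient is now $[z^k]\,H\sin G=\sum_j j\rho_j\gamma_jf_{k-j}$. If $\delta\ge3$, every term is positive. If $\delta=1$, then $k\ge4$ and only the term $j=1$ can be negative. By \eqref{eq:rho}, \eqref{eq:f} and $f_1=\gamma_1$, that term is at least $-\gamma_1\gamma_{k-1}$, while the term $j=k-1$ is at least $(k-1)\gamma_{k-1}\gamma_1$. The sum is again positive.
\end{proof}

\begin{example}
The twelve sorted $(3,6)$--parking functions give
\begin{align*}
SH_{3,6}&=Q_6+2Q_5Q_1+3Q_4Q_2+Q_4Q_1^2+Q_3^2+3Q_3Q_2Q_1+Q_2^3\\
&=12V_{51}+6V_{33}+56V_{3111}-8V_{111111}.
\end{align*}
The smaller rectangle $(2,4)$ has the same slope, but $SH_{2,4}=8V_{31}+2V_{1111}$ is $V$--positive.
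\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Equation~\eqref{eq:main} follows from Theorem~\ref{t:vector} when $n\le m+1$, from Corollary~\ref{c:two} when $n=m+2$, and from Proposition~\ref{p:odd} in the other cases of~\eqref{eq:condition}. It implies $V$--positivity, and Lemma~\ref{l:module} gives the Frobenius character. If \eqref{eq:condition} fails, then $n-m\ge3$ and the coprime integers $m/k<n/k$ have opposite parity, so Proposition~\ref{p:signs} applies.
\end{proof}

\section{Problems and Extensions}
\label{s:final}

\subsection{Enumerative aspects}

For coprime $m$ and $n$, equation \eqref{eq:bizley} says that $SH_{m,n}=L_{m,n}$. So the coefficients in \eqref{eq:L} count $\sOSh(m,n)$ by shape. When $m=n+1$ they are the \emph{odd Kreweras numbers}, and \cite[Problem~4.1]{HK} asks for a direct combinatorial proof of this count. We give one that uses no symmetric functions. It combines the cycle lemma~\cite{DM} with an insertion in the style of R\'emy~\cite{Remy}.

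\begin{theorem}
\label{t:count}
Let $m>n$ be coprime, and let $\lambda\vdash n$ be odd with $\ell$ parts. The number of elements of $\sOSh(m,n)$ of shape $\lambda$ is
\[
\frac{2^\ell}{\aut(\lambda)}\,(m-\ell+2)(m-\ell+4)\cdots(m+\ell-2).
\]
\end{theorem}

\begin{proof}
Put $e=m-\ell$. A \emph{block} of length $r\ge0$ is a balanced sequence of length $2r$ together with an ordered list of $r$ labels. An \emph{arrangement} on $[i]$ is an $e$--tuple of blocks in which the labels are $1,\dots,i$, each used once.

We first count arrangements. To extend an arrangement on $[i]$, choose a block, a sign $\epsilon$, and one of the $2r+1$ gaps in the block's sequence. Insert $-\epsilon$ in that gap, and then put $\epsilon$ at the front. If the inserted sign is the $h$th copy of $-\epsilon$ in the new sequence, insert the label $i+1$ at position $h$ of the list. This is reversible: the position $h$ of the label $i+1$ tells us to delete the first sign of its block and the $h$th copy of the opposite sign. Summing $2(2r+1)$ over the blocks gives $4i+2e$ choices. Hence there are
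\[
\prod_{i=0}^{\ell-1}(2e+4i)=2^\ell\,e(e+2)\cdots(e+2\ell-2)
\]
arrangements on $[\ell]$.

Next, read an arrangement on $[\ell]$ as an odd shifted word on the sites $1,\dots,m$. A block of length $r$ becomes $r$ occupied sites followed by one empty site. The site labeled $i$ holds $\lambda_i$ entries, and the signs and matching are given by Lemma~\ref{l:run}. Every odd shifted word of shape $\lambda$ with all entries less than $m$ arises from exactly $\aut(\lambda)$ arrangements. Because $m>n$, these words include all elements of $\sOSh(m,n)$ of shape $\lambda$.

The parking condition says that $ms_j(p)-nj\ge0$ for $0\le j\le m$. This quantity vanishes for $j=0$ and $j=m$ and increases at every occupied site, so it only needs to be checked between blocks. Its values for $0\le j<m$ are distinct modulo $m$. Therefore exactly one of the $e$ cyclic rotations of the blocks satisfies the condition, namely the one that starts at the block boundary where the quantity is least. Dividing the number of arrangements by $e\cdot\aut(\lambda)$ finishes the proof.
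\end{proof}

Our proof of Proposition~\ref{p:odd} takes a square root of a generating series, which suggests the following.

\begin{problem}
Find an explicit shape-preserving bijection between $\overline{\mathcal T}(n,n)$ and $\sOSh(n)$.
\end{problem}

\subsection{Algebraic aspects}

We first make precise the sense in which Theorem~\ref{t:vector} is optimal. Call a class of vectors \emph{closed} if it is stable under two operations: passing to a consecutive subvector, translated so that it begins with $1$; and appending the entry $u_n+1$ to $(u_1,\dots,u_n)$.

\begin{proposition}
\label{p:maximal}
The gentle vectors form the largest closed class on which $SH_\bu$ is always $V$--positive.
\end{proposition}

\begin{proof}
Both operations preserve gentleness. Suppose $\bu$ is not gentle, and choose $i<j$ with $u_j-u_i\le j-i-2$ and $j-i$ minimal. Put $r=j-i-1\ge1$. For $i<h<j$, minimality gives $u_h-u_i\ge h-i-1$ and $u_j-u_h\ge j-h-1$, so both are equalities. Thus $(u_i,\dots,u_j)$ is a translate of $\bu^{r+2,r}$. Appending $r$ times produces $\bu^{2r+2,r}$, and Proposition~\ref{p:two} gives
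\[
SH_{\bu^{2r+2,r}}=2Z_{2r+2}-\tfrac12\Pi_{r+1}^2 .
\]
The monomial $P_1^{2r+2}$ does not occur in $Z_{2r+2}$. On the other hand, $P_1^{r+1}$ has a positive coefficient in $\Pi_{r+1}=\Pi^o_{r+1}$, since the word $(1,\dots,r+1)$ with the single arc $(1,r+1)$ is prime. So $SH_{\bu^{2r+2,r}}$ is not $V$--positive.
\end{proof}

Next we consider the grading by $\area(p)=\sum_i(u_i-p_i)$. Let $SH_\bu(q)$ be the sum \eqref{eq:naive} with each term multiplied by $q^{\area(p)}$.

\begin{proposition}
\label{p:area}
If $n\ge4$ and $u_n\ge2$, then some power of $q$ has a coefficient in $SH_\bu(q)$ that is not $V$--positive.
\end{proposition}

\begin{proof}
The two highest powers of $q$ come from the words $(1,\dots,1)$ and $(1,\dots,1,2)$, and their coefficients are $Q_n$ and $Q_{n-1}Q_1$. One of $n$ and $n-1$ is an even number $r\ge4$. By Theorem~\ref{t:main}, $Q_r=SH_{1,r}$ is not $V$--positive, and hence neither is $Q_rQ_1$.
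\end{proof}

So no statistic on odd objects can refine our expansions by area. In particular, the graded identity stated in \cite[Prop.~4.7]{HK} does not hold for $n\ge4$; when $n=4$, the top coefficient of its left side is $4V_{31}-2V_{1111}$. This does not affect the main theorem of that paper.

Finally, the noncommutative statement in Theorem~\ref{t:vector} does not extend to all rectangles in~\eqref{eq:condition}. The lift of $SH_{2,6}$ is $Q_6+Q_5Q_1+Q_4Q_2+Q_3^2$, in which $P_1^3P_3$ has coefficient $-2$.

\begin{problem}
For which rectangles does the lift of $SH_{m,n}$ to $\QQ\langle P_1,P_3,\dots\rangle$ have nonnegative coefficients? Which vectors $\bu$ that are neither gentle nor rectangular have $SH_\bu$ $V$--positive?
\end{problem}

\end{document}
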